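# One leakage image determines the quantum state of a single particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single polaritons have been imaged interfering with themselves at a defect of a planar microcavity. Such an image records a probability density, which leaves open whether the particle is in the pure state used to fit it. Here we prove that the image settles this question. If the image of an outgoing planar wave at one energy agrees with that of a pure state on any open patch, then the wave is in that state. The competing states may be mixed and of any rank, the pump and obstacle may be unknown, and no reference beam is needed. The only exceptions are chiral multipoles, whose ambiguity we describe completely. For waves with closed wavefronts we also obtain a fidelity bound that is linear in the image and holds for any bandwidth. It certifies an infidelity ε with O(1/ε²) detected photons, which is the optimal scaling.

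## Introduction

Microcavity polaritons leak light wherever they travel, so their density can be photographed across the plane of motion [1]. Suárez-Forero et al. [2] brought this technique to the single-particle level. They injected antibunched photons from a quantum dot and mapped the fringes formed around a defect, which they compared with the sum of a plane and a circular wave. Their result concerns the density. The phase, the velocity field and the purity were not determined, and reconstruction of the wavefunction was left as a prospect.

Single-photon wavefunctions and flow lines have been obtained with weak measurements or reference photons [3]. Without such resources, intensity is generally insufficient: fields of different coherence can have equal intensities throughout space [4], and vortices spoil the uniqueness of transport-of-intensity methods [5]. Tomography is possible for lossless fields with one transverse coordinate that travel only forward [6]. The fringes ahead of an obstacle, however, come from backscattering.

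For the planar Helmholtz equation, Jaming and Pérez-Esteva [7] showed that a pure Herglotz wave is determined by its modulus, up to a phase and complex conjugation. Nair and Novikov [8] recovered an outgoing wave from its interference with a known plane wave, and Novikov and Sivkin [9] gave approximate formulas for a spherical reference. Pineau, Ramos and Taylor [10] proved that space-time densities determine pure Schrödinger waves in one dimension, and showed with a vortex pair that this fails in two. Recent practical schemes use an engineered mask with a known mode basis [11], or two measurement planes [12]. The uniqueness theorems of Refs. [7,8,10] compare pure waves with pure waves. Uniqueness among all states is a stronger property [13], and it is the one needed to establish coherence.

In this work we prove that stronger property for the scattering geometry of Ref. [2], with all exceptions identified. We then give a quantitative test for finite bandwidth and finite counts. The work is theoretical, and no data are analysed.

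## Results

Let the pump spot and all defects lie in a bounded region, and let Ω be the connected, uniform exterior. At one emission energy, the spatial state of the leaked photon is

$$\Gamma(x,y)=\langle u(y),u(x)\rangle,\qquad (\Delta+k^2)u=0\ \text{ in }\Omega . \tag{1}$$

The outgoing wave $u$ takes values in a Hilbert space that contains everything unobserved, including any which-way record left in the obstacle (see Methods). The image is $\rho=\|u\|^2$. The state is pure if $\Gamma(x,y)=\psi(x)\overline{\psi(y)}$ for a scalar wave ψ.

**Theorem 1.** *Let $\operatorname{Re}k>0$ and $\operatorname{Im}k\ge0$. Let ψ be a nonzero scalar outgoing wave and $u$ any outgoing wave in Ω, both with wavenumber $k$. Suppose that $\|u\|^2=|\psi|^2$ on a nonempty open subset of Ω. Then*

$$\Gamma(x,y)=\psi(x)\overline{\psi(y)}\qquad\text{for all }x,y\in\Omega,$$

*unless, in polar coordinates about some point,*

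$$\psi=H_n^{(1)}(kr)\,(\alpha e^{in\theta}+\beta e^{-in\theta}),\qquad n\ge1,\quad|\alpha|\ne|\beta| . \tag{2}$$

*In that case, the states with the same image are exactly the mixtures of ψ and the wave obtained by replacing $(\alpha,\beta)$ with $(\bar\beta,\bar\alpha)$.*

The exceptions (2) are the vortex-reversal ambiguity familiar from Refs. [4,5,10]. The theorem says that there is no other. An exceptional image is a product of a radial and an angular function, and it has a centre of symmetry. A directed beam striking an obstacle, whose image has no such centre, is therefore determined completely. Its image fixes the purity, the phase up to a constant, the current, and the sign of every vortex in Ω. No loss of spatial coherence at the obstacle can produce that image.

The proof relies on the wave being two-dimensional. Each outgoing wave has an incoming partner, obtained by replacing $H^{(1)}$ with $H^{(2)}$. Planar Hankel functions have a logarithmic branch point, so the two partners mix when the radius is continued around infinity. As a consequence, the image determines the interference between a wave and its partner, although the partner is never produced. A pure image then forces equality in the Cauchy–Schwarz inequality, which leaves only the cases (2). The argument is given in Sections S1–S3.

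Theorem 1 concerns exact data at one energy. For real data we need an inequality, and we now assume leakage, $\operatorname{Im}k^2>0$.

Choose a compact annular band in Ω that encircles the pump and the defects. On the band, choose a smooth target wave $\tau=Ae^{i\varphi}$ with $A>0$ and $\nabla\varphi\neq0$. The real phase φ must equal $\varphi_0$ on the inner edge and $\varphi_1>\varphi_0$ on the outer edge, so that the band is filled by closed wavefronts. The target need not solve any equation. Define

$$s=\frac{2\varphi-\varphi_0-\varphi_1}{\varphi_1-\varphi_0},\qquad m=(1-s^2)^2,\qquad M=\int_{\varphi_0}^{\varphi}m\,d\varphi' .$$

The mask $m$ is zero off the band. The function $M$ is zero inside the inner edge and constant beyond the outer edge. To a photon detected at position $x$ with energy $E$ we assign the score

$$w=\tfrac12\Delta m+\nabla\!\cdot(m\nabla\ln A)+m\left(|\nabla\ln A|^2+|\nabla\varphi|^2+\operatorname{Re}k^2\right)-2M\operatorname{Im}k^2, \tag{3}$$

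where $k=k(E)$ and $E$ lies in a bounded window.

Let $\mathcal F$ be the fidelity of the energy-integrated spatial state with the target, both restricted by the mask. Let $\lambda>0$ be the Poincaré constant of the weight $mA^2$, which depends only on the target (see Methods). Brackets denote averages over detected photons.

**Theorem 2.** *For every state, of any rank and bandwidth,*

$$1-\mathcal F\le\frac{\langle w\rangle}{\lambda\langle m\rangle}. \tag{4}$$

*The right side vanishes if the state is monochromatic and equals the target on the band. With $N$ independent detections, there is a test that accepts any state with $1-\mathcal F>\varepsilon$ with probability at most δ. It accepts the ideal state with probability at least $1-\delta$ as soon as*

$$N\ge\frac{2L^2\ln(1/\delta)}{(\lambda\varepsilon\langle m\rangle)^2}, \tag{5}$$

*where $L$ is the length of the range of $w-\lambda\varepsilon m$.*

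Suitable bands exist for every pure wave whose far field has no zeros and zero winding number. The winding condition is automatic for a mirror-symmetric arrangement. For these waves and sufficiently distant bands, no test based on photon positions can improve the $\varepsilon^{-2}$ scaling (Sections S4 and S5).

Energy resolution is optional in (4). Since $m,M\ge0$, the bound remains true when $\operatorname{Re}k^2$ is replaced by its maximum over the window and $\operatorname{Im}k^2$ by its minimum. An ordinary camera behind a spectral filter then suffices, at the price of a weaker bound.

The reason for (4) is hydrodynamic. The image fixes both the kinetic energy density and the divergence of the current. Among flows with a given density and divergence, potential flow has the least kinetic energy, as in Kelvin's minimum-energy theorem. Mixedness adds a velocity variance to this minimum, and $\langle w\rangle$ measures the excess. Converting an excess energy into a fidelity through a spectral gap is the parent-Hamiltonian method [14]. What is new here is a parent Hamiltonian whose mean can be read from the leakage image.

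Both theorems also hold for laser light, so the particle aspect must come from antibunching. Divide the band into $K$ cells of equal target weight, and let $g^{(2)}$ be the second-order correlation of the light behind the mask. Adapting the entanglement-depth arguments of Ref. [15], we show in Section S6 that the number $d$ of mutually entangled cells satisfies

$$d\ge K\left(\mathcal F-\sqrt{g^{(2)}}\right). \tag{6}$$

For illustration, suppose that the value $g^{(2)}=0.16$ measured at the source in Ref. [2] also holds behind the mask. A certified fidelity of 0.9 would then imply entanglement among at least half of the cells.

## Discussion

The map of Ref. [2] was presented as a picture of self-interference. Theorem 1 shows that such a map, resolved in energy, contains the entire spatial state whenever it matches a pure wave other than (2). This removes the reference wave of Refs. [8,9], the purity assumption of Refs. [7,8], and the forward-propagation assumption of Ref. [6]. Since $\operatorname{Im}k=0$ is allowed, the theorem also applies to lossless scalar waves in the plane.

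The results have limits. Theorem 1 uses analytic continuation, and we claim no stability for data taken on a small patch. Theorem 2 is stable, but it needs closed wavefronts, a calibrated $k(E)$, and all the light emitted beyond the inner edge of the band. We have no quantitative version for waves with a net vortex charge. Both theorems assume a linear scalar model with a bounded pump and bounded defects, so the plane wave used in Ref. [2] must be read as the central part of a finite beam. We assign no fidelity to the published images.

In conclusion, the position density of a single outgoing particle in the plane identifies its pure state among all states, with one explicit family of exceptions. When the wavefronts close, a weighted sum of camera counts certifies that state with the optimal scaling in accuracy.

## Methods

**Cavity model:** We take ħ = 1 and neglect polarization splitting and interactions. Eliminating the exciton from the linear coupled-mode equations [1] gives Eq. (1) for the photon component, with

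$$k^2=2m_c\left[E-E_c+\frac{i\gamma_c}{2}-\frac{g_R^2}{E-E_x+i\gamma_x/2}\right].$$

Here $m_c$ is the cavity photon mass, $E_c$ and $E_x$ are the bare energies, $\gamma_c$ and $\gamma_x$ are the linewidths, and $g_R$ is the coupling. The leaked field $\hat a(x,E)$ is proportional to the cavity field, and detection efficiency is uniform in space. Outgoing means square integrable at infinity if $\operatorname{Im}k>0$, and obeying the Sommerfeld condition if $k$ is real.

**States:** For a purification $|\Psi\rangle$ of the light and its environment, $u_E(x)=\hat a(x,E)|\Psi\rangle$. Vacuum noise does not contribute to this vector. Inner products are antilinear in the first argument.

**Fidelity and gap:** Let σ be the kernel $\sqrt{m(x)m(y)}\int\Gamma_E(x,y)\,dE$, normalized to unit trace. Put $Z=\int mA^2dx$ and $\hat\tau=\sqrt{m/Z}\,\tau$. Then $\mathcal F=\langle\hat\tau|\sigma|\hat\tau\rangle$. With $d\mu=mA^2dx/Z$, λ is the largest constant such that $\lambda\operatorname{Var}_\mu(h)\le\int|\nabla h|^2d\mu$ for all smooth $h$.

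# Supporting Information

## S1. Outgoing waves and their incoming partners

Multiply $u$ by a smooth cutoff that vanishes near the complement of Ω and equals one far away. The product is outgoing and solves the Helmholtz equation with a smooth, compactly supported source. Hence there are a radius $r_0$ and a smooth vector source $f$, supported in $|y|\le r_0$, such that $u=u^{(1)}$ for $|x|>r_0$, where

$$u^{(j)}(x)=\int H_0^{(j)}(k|x-y|)f(y)\,dy,\qquad j=1,2 .$$

We call $u^{(2)}$ the incoming partner. Define $\psi^{(1)}$ and $\psi^{(2)}$ in the same way from a scalar source $f_0$.

Write $x=r\hat\theta$. The far field of $u$ is

$$\mathbf F(\theta)=\int e^{-ik\hat\theta\cdot y}f(y)\,dy,$$

and $F$ denotes that of ψ. Both are analytic and 2π-periodic. Hankel's expansions [16] give, up to constants independent of the source,

$$u^{(1)}\sim\frac{e^{ikr}}{\sqrt r}\left[\mathbf F(\theta)+O(r^{-1})\right],\qquad u^{(2)}\sim\frac{e^{-ikr}}{\sqrt r}\left[\mathbf F(\theta+\pi)+O(r^{-1})\right]. \tag{S1}$$

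These extend to full asymptotic series in $1/r$, which can be differentiated term by term. The pairing of opposite directions also underlies Karp's expansion [17], used in Ref. [8].

Graf's addition theorem and the Jacobi–Anger formula [16] give

$$u^{(1)}=\sum_n c_nH_n^{(1)}(kr)e^{in\theta},\qquad \mathbf F=\sum_n(-i)^nc_ne^{in\theta},$$

with the same coefficients $c_n$. The far field therefore determines the wave outside a disc, and by analyticity on all of Ω.

## S2. Interference terms contained in the image

**Lemma.** *Under the hypothesis of Theorem 1, $\psi^{(2)}u^{(1)}=\psi^{(1)}u^{(2)}$ for $|x|>r_0$.*

*Proof.* Both images are real analytic, so they agree on all of Ω. Fix θ and set

$$\mathcal K(y,y')=\langle f(y'),f(y)\rangle-\overline{f_0(y')}f_0(y),\qquad D(r,y)=r\left(1-\frac{2\hat\theta\cdot y}{r}+\frac{|y|^2}{r^2}\right)^{1/2}.$$

The bracket factors as $(1-y_+/r)(1-y_-/r)$ with $|y_\pm|=|y|$. Thus $D$ is holomorphic and nonzero for complex $|r|>r_0$, and $D=r+O(1)$. For positive $r$ it equals $|x-y|$.

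For cylinder functions $X,Y$ of order zero, define

$$S_{XY}(r)=\iint\mathcal K(y,y')\,X\big(kD(r,y)\big)\,Y\big(\bar kD(r,y')\big)\,dy\,dy' .$$

The subscripts $1$, $2$ and $J$ stand for $H_0^{(1)}$, $H_0^{(2)}$ and $J_0=(H_0^{(1)}+H_0^{(2)})/2$. Each $S_{XY}$ is holomorphic on the logarithmic covering of $|r|>r_0$. Since $\overline{H_0^{(1)}(z)}=H_0^{(2)}(\bar z)$, for positive $r$ we have

$$S_{12}=\|u^{(1)}\|^2-|\psi^{(1)}|^2,\qquad S_{21}=\|u^{(2)}\|^2-|\psi^{(2)}|^2,$$

$$S_{11}=\langle u^{(2)},u^{(1)}\rangle-\overline{\psi^{(2)}}\psi^{(1)} .$$

By hypothesis $S_{12}=0$ for positive $r$, and hence on the whole covering.

After ℓ turns of $r$, the argument of $D$ has increased by 2πℓ. The function $J_0$ is unchanged, while [16]

$$H_0^{(1)}\to H_0^{(1)}-4\ell J_0,\qquad H_0^{(2)}\to H_0^{(2)}+4\ell J_0 .$$

Consequently

$$0=S_{12}+4\ell\,(S_{1J}-S_{J2})-16\ell^2S_{JJ}$$

for every integer ℓ. It follows that $S_{JJ}=0$ and $S_{1J}=S_{J2}$. Using $S_{12}=0$ again, we can define

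$$T:=S_{11}=2S_{1J}=2S_{J2}=S_{22}.$$

One turn changes $S_{1J}$ by $-4S_{JJ}=0$, so $T$ is single valued on $|r|>r_0$.

We bound $T$ separately in the two half-planes. For $0\le\arg r\le\pi$ and large $|r|$, the arguments of $kD$ and $\bar kD$ lie in $[-\pi/2,3\pi/2]$. In that sector $|H_0^{(1)}(z)|\le C|z|^{-1/2}|e^{iz}|$, which bounds $S_{11}$. For $-\pi\le\arg r\le0$, the corresponding estimate for $H_0^{(2)}$ bounds $S_{22}$. Together they give

$$|T(r)|\le C|r|^{-1}e^{-2(\operatorname{Re}k)|\operatorname{Im}r|}.$$

Thus $T$ is holomorphic at infinity. It decays exponentially along the imaginary axis, so all its Taylor coefficients in $1/r$ vanish and $T=0$. Finally, $4S_{JJ}=S_{11}+S_{12}+S_{21}+S_{22}$ gives $S_{21}=0$.

We have shown that $\|u^{(j)}\|=|\psi^{(j)}|$ for both $j$, and that $\langle u^{(2)},u^{(1)}\rangle=\overline{\psi^{(2)}}\psi^{(1)}$. Expanding the square now gives $\|\psi^{(2)}u^{(1)}-\psi^{(1)}u^{(2)}\|^2=0$. ∎

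## S3. States with the image of a pure wave

We now prove Theorem 1. Since $F\not\equiv0$, there is a closed arc on which $F(\theta)F(\theta+\pi)\ne0$. On this arc, for large $r$, the Lemma defines a unit vector

$$h=\frac{u^{(1)}}{\psi^{(1)}}=\frac{u^{(2)}}{\psi^{(2)}}\sim h_0+\frac{h_1}{r}+\frac{h_2}{r^2}+\frac{h_3}{r^3}+\cdots,\qquad h_0=\frac{\mathbf F}{F}.$$

If $h_0$ is a constant unit vector $e$, then $\mathbf F=eF$ everywhere by analyticity. Section S1 gives $u=e\psi$, as required. From now on, suppose that $h_0$ is not constant. We show that ψ is a multipole.

**Recursions.** Primes denote derivatives in θ. Put

$$\nu=\frac1{2ik},\qquad B=\frac{F'}{F},\qquad\tilde B(\theta)=B(\theta+\pi).$$

Write $\psi^{(1)}\propto r^{-1/2}e^{ikr+\Phi}$, with $\Phi\sim\ln F+\Phi_1/r+\Phi_2/r^2+\cdots$. The Helmholtz equations for $\psi^{(1)}$ and $h\psi^{(1)}$ read

$$\Phi_{rr}+\Phi_r^2+2ik\Phi_r+r^{-2}\left(\Phi''+\Phi'^2+\tfrac14\right)=0,$$

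$$h_{rr}+2(ik+\Phi_r)h_r+r^{-2}\left(h''+2\Phi'h'\right)=0 .$$

Matching powers of $r$ gives

$$\Phi_1=\nu\left(B'+B^2+\tfrac14\right),\qquad2\Phi_2=\nu\left(\Phi_1''+2B\Phi_1'+2\Phi_1\right), \tag{S2}$$

$$h_1=\nu\left(h_0''+2Bh_0'\right), \tag{S3}$$

$$2h_2=\nu\left(h_1''+2Bh_1'+2h_1+2\Phi_1'h_0'\right), \tag{S4}$$

$$3h_3=\nu\left(h_2''+2Bh_2'+6h_2+2\Phi_2'h_0'+2\Phi_1'h_1'+2\Phi_1h_1\right). \tag{S5}$$

By (S1), the same coefficients $h_j$ also satisfy the incoming version of these equations, in which $(\nu,B)$ is replaced by $(-\nu,\tilde B)$ throughout.

**First order.** Set $\Sigma=B+\tilde B$ and $\Lambda=B-\tilde B$. The two versions of (S3) give

$$h_0''=-\Sigma h_0',\qquad h_1=\nu\Lambda h_0' . \tag{S6}$$

The first equation is linear in $h_0'$, so $h_0'$ has no zero on the arc.

Since $\|h_0\|=1$, we have $\langle h_0,h_0'\rangle=i\eta$ with η real. Differentiating this and using (S6) gives

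$$\|h_0'\|^2=-\eta\operatorname{Im}\Sigma,\qquad\eta'=-\eta\operatorname{Re}\Sigma . \tag{S7}$$

In particular, η has no zero. The $1/r$ term of $\|h\|^2=1$ gives

$$0=\operatorname{Re}\langle h_0,h_1\rangle=-\eta\operatorname{Im}(\nu\Lambda).$$

Hence νΛ is real.

**Second order.** Subtracting the two versions of (S4) gives

$$h_1''+\Sigma h_1'+2h_1+\nu(\Lambda'+\Lambda\Sigma)'h_0'=0 .$$

By (S6), $h_1''+\Sigma h_1'=\nu(\Lambda'-\Lambda\Sigma)'h_0'$. Therefore $\Lambda''+\Lambda=0$. Because νΛ is real, it follows that $\nu\Lambda=-(x_0\cdot\hat\theta)'$ for some real vector $x_0$.

Now move the origin to $x_0$. Both far fields are multiplied by $e^{ikx_0\cdot\hat\theta}$. This leaves $h_0$ unchanged and replaces Λ by $\Lambda+(x_0\cdot\hat\theta)'/\nu=0$. All the preceding arguments hold about the new origin, so we may assume

$$B=\tilde B,\qquad h_1=0,\qquad (F^2h_0')'=0 .$$

With $Q=-F''/F$, this gives

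$$\mathbf F''+Q\mathbf F=0,\qquad h_2=-\nu^2Q'h_0' . \tag{S8}$$

The function $Q$ is real. Indeed, $|F|^4\|h_0'\|^2$ is constant, and (S7) with $\Sigma=2B$ shows that $|F|^2\eta$ is constant. Hence

$$\operatorname{Im}(\bar FF')=|F|^2\operatorname{Im}B=-\frac{|F|^4\|h_0'\|^2}{2|F|^2\eta}$$

is constant. Its derivative is $-|F|^2\operatorname{Im}Q$, which must therefore vanish.

**The function $Q$ is constant.** Suppose first that $\operatorname{Im}k>0$, so that $\operatorname{Im}\nu^2\ne0$. The $1/r^2$ term of $\|h\|^2=1$ gives

$$0=\operatorname{Re}\langle h_0,h_2\rangle=\eta\,Q'\operatorname{Im}\nu^2 .$$

Thus $Q'=0$.

For real $k$ we use (S5). When $B=\tilde B$ and $h_1=0$, its bracket is the same in both versions, while its prefactor changes sign. The bracket must therefore vanish. Put $P=\Phi_1'=-\nu Q'$. Then

$$h_2=\nu Ph_0',\qquad h_2''+2Bh_2'=\nu(P'-2BP)'h_0',\qquad2\Phi_2'=\nu(P'+2BP)'+2\nu P,$$

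so the bracket equals $2\nu(P''+4P)h_0'$. Consequently $Q=a_0-2q\cos(2\theta-\theta_0)$, with real constants.

By analyticity, the first equation in (S8) holds on the whole circle. Because $h_0$ is not constant, the components of $\mathbf F$ contain two independent 2π-periodic solutions. Ince's theorem [16] states that Mathieu's equation with $q\ne0$ cannot have two such solutions. Hence $q=0$, and $Q$ is constant in this case too.

**The exceptional states.** In both cases, $F$ and $\mathbf F$ are periodic solutions of $y''+Qy=0$ with constant $Q$, and $\mathbf F/F$ is not constant. Therefore $Q=n^2$ for an integer $n\ge1$. By Section S1,

$$\psi=H_n^{(1)}(kr)(\alpha e^{in\theta}+\beta e^{-in\theta}),\qquad u=H_n^{(1)}(kr)(a\,e^{in\theta}+b\,e^{-in\theta}),$$

with vectors $a$ and $b$. Their images agree exactly when

$$\|a\|^2+\|b\|^2=|\alpha|^2+|\beta|^2,\qquad\langle b,a\rangle=\bar\beta\alpha .$$

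The only remaining parameter of Γ is $\|a\|^2-\|b\|^2$, on which Γ depends affinely. The Cauchy–Schwarz inequality confines it to the interval with endpoints $\pm(|\alpha|^2-|\beta|^2)$. These endpoints are the pure states $(\alpha,\beta)$ and $(\bar\beta,\bar\alpha)$, and the interior points are their mixtures. If $|\alpha|=|\beta|$, the interval is a single point and $\Gamma=\psi\bar\psi$. This proves Theorem 1. ∎

## S4. Deduction of the fidelity bound

At a fixed energy, let $\mathbf j=\operatorname{Im}\langle u,\nabla u\rangle$. The real and imaginary parts of $\langle u,\Delta u\rangle=-k^2\rho$ are the two balance laws

$$\|\nabla u\|^2=\tfrac12\Delta\rho+(\operatorname{Re}k^2)\rho,\qquad\nabla\!\cdot\mathbf j=-(\operatorname{Im}k^2)\rho . \tag{S9}$$

Put $h=u/\tau$ on the band. Expanding $\|\nabla u-(\nabla\ln A+i\nabla\varphi)u\|^2$ gives

$$A^2\|\nabla h\|^2=\|\nabla u\|^2-\nabla\ln A\cdot\nabla\rho-2\nabla\varphi\cdot\mathbf j+\left(|\nabla\ln A|^2+|\nabla\varphi|^2\right)\rho .$$

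Multiply by $m$ and integrate. The mask and its gradient vanish on both edges, so the derivatives of ρ can be transferred to $m$ without boundary terms.

The unobserved current is eliminated through $m\nabla\varphi=\nabla M$. Since $M$ vanishes around the pump and defects, and $\mathbf j$ decays exponentially,

$$\int\nabla M\cdot\mathbf j\,dx=(\operatorname{Im}k^2)\int M\rho\,dx .$$

With (S9), we obtain the exact identity

$$\int mA^2\|\nabla h\|^2\,dx=\int w\rho\,dx . \tag{S10}$$

Now let $\bar n=\iint m\rho_E\,dx\,dE$. The definitions in Methods give

$$\bar n=Z\int dE\int\|h_E\|^2d\mu,\qquad\bar n\mathcal F=Z\int dE\,\Big\|\int h_E\,d\mu\Big\|^2 .$$

Subtract these equations, apply the Poincaré inequality to each component of $h_E$, and use (S10):

$$\lambda\bar n(1-\mathcal F)\le\iint w\rho_E\,dx\,dE .$$

Dividing by the total intensity yields (4). If the state equals the target, then $h$ is constant and (S10) gives $\langle w\rangle=0$.

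To see that $\lambda>0$, use the gradient flow of φ to identify the band with a circle times $[-1,1]$. In these coordinates, μ is comparable to the product of the uniform measure on the circle and the log-concave weight $(1-s^2)^2ds$. Both factors satisfy a Poincaré inequality. Taking their product, and changing the density and metric by bounded factors, keeps the constant positive.

Finally, suppose that $F$ has no zeros and zero winding number. By (S1), ψ has no zeros at large $r$ and has a single-valued phase there, with $\partial_r\varphi\to\operatorname{Re}k>0$. Its distant wavefronts are therefore closed curves, and any two of them bound an admissible band with $\tau=\psi$. If $F(-\theta)=F(\theta)$, the winding number equals its own negative and so is zero.

## S5. Number of detected photons

Fix the target before taking data, and set $X=w-\lambda\varepsilon m$. Accept the state when the sample mean of $X$ is at most $-t$, where

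$$t=L\sqrt{\frac{\ln(1/\delta)}{2N}} .$$

By Hoeffding's inequality, a deviation of the sample mean by $t$ in a given direction has probability at most δ.

If $1-\mathcal F>\varepsilon$, then (4) gives $\langle X\rangle>0$, so acceptance has probability at most δ. For the ideal state, $\langle X\rangle=-\lambda\varepsilon\langle m\rangle$, which is at most $-2t$ under condition (5). It is then accepted with probability at least $1-\delta$. This completes the proof of Theorem 2. ∎

For optimality, let $F$ have no zeros and zero winding number. Record photons beyond the inner edge of a band so distant that ψ has no zeros in the recorded region. The wave $\chi=\partial\psi/\partial x_1$ is outgoing, with far field $ik\cos\theta\,F$. It is therefore not proportional to ψ, and $|\chi|\le C|\psi|$ in that region.

Normalize both images to unit weight there, and mix χ into ψ with probability $p$. The infidelity of the mixture is at least $cp$, for a fixed $c>0$. Its image differs from the ideal one by a relative amount of at most $C'p$ at every point. The relative entropy between the two records of $N$ photons is thus at most $NC'^2p^2$.

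Take $p=2\varepsilon/c$, with ε small. By Pinsker's inequality, any test that distinguishes the two states with error probability at most 1/3 requires $N\ge c'/\varepsilon^2$, for a fixed $c'>0$.

## S6. Entanglement from the image and the second-order correlation

Let $\hat N$ count the photons behind the mask in one pulse. Then $\bar n=\langle\hat N\rangle$ and $g^{(2)}=\langle\hat N(\hat N-1)\rangle/\bar n^2$. The entanglement depth $d$ is the smallest integer for which the light is a mixture of product states over blocks of at most $d$ cells.

Consider one such product state. Let block $i$ have target weight $p_i\le d/K$ and mean photon number $n_i$. The annihilation operator of the target mode is $\hat b_E=\sum_i\sqrt{p_i}\,\hat b_{i,E}$, where $\hat b_{i,E}$ belongs to its normalized restriction to block $i$. Below, the energy integral includes the sum over polarization.

We have $\int\langle\hat b_{i,E}^\dagger\hat b_{i,E}\rangle dE\le n_i$, and hence $\int|\langle\hat b_{i,E}\rangle|^2dE\le n_i$. Expectations factorize between blocks, so two applications of the Cauchy–Schwarz inequality give

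$$\bar n\mathcal F=\int\langle\hat b_E^\dagger\hat b_E\rangle\,dE\le\frac dK\bar n+\sum_{i\ne j}\sqrt{p_ip_jn_in_j}\le\frac dK\bar n+\Big(\sum_{i\ne j}n_in_j\Big)^{1/2}.$$

For a product state, $\sum_{i\ne j}n_in_j\le\langle\hat N(\hat N-1)\rangle$. Therefore

$$\bar n\mathcal F\le\frac dK\,\bar n+\sqrt{\langle\hat N(\hat N-1)\rangle}.$$

The left side is linear in the state and the right side is concave, so the inequality also holds for mixtures. Dividing by $\bar n$ gives (6). The mask acts separately on each cell and cannot create this entanglement.
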